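\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The covariant of a stable point cluster]%
      {A short construction of the covariant \\ of a stable point cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle


\section{Introduction}

In this paper, we give a short proof of the theorem underlying Stoll's
reduction theory of point clusters in~$\BP^n$~\cite{Stoll}, which extends
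that of Stoll and Cremona for binary forms~\cite{StollCremona}. The proof
needs linear algebra, the compactness of closed bounded sets of matrices,
and one first derivative.

The purpose of the theory is to single out a good representative in the
$\SL(n+1,\Z)$-orbit of a real cluster~$Z$. For this, one attaches to~$Z$
a positive definite form~$z(Z)$ in an equivariant way and then reduces the
form. Stoll obtains $z(Z)$ from a distance function~$D$ on the space of
positive definite Hermitian forms of determinant~$1$. His main
result~\cite[Cor.~10 and~11]{Stoll} says that when $Z$ is stable, $D$ has
exactly one critical point, that $D$ is minimal there, and that this point
depends equivariantly on~$Z$. These statements are
Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Equi} below.

Let us review the proofs that are available. In~\cite{Stoll}, the function
is bounded from below in terms of all the eigenvalues of the form, by
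matching the points against a flag of eigenspaces and using the compactness
of the unitary group. Summation by parts then shows that $D$ is proper,
and a computation of the Hessian gives uniqueness. The result is also known
in other languages. It follows from the theorem of Kempf and
Ness~\cite{KempfNess} together with the Hilbert--Mumford criterion. Over the
reals, it concerns Tyler's estimator of scatter~\cite{Tyler,KentTyler} and
the radial isotropic position of Barthe and Forster~\cite{Barthe,Forster}.
Barthe's approach goes through the Cauchy--Binet formula and the basis
polytope of a matroid; see~\cite{AKS} for an account. Tyler, Kent and
Tyler, and Forster follow the extreme eigenvalues along a fixed-point
iteration and then have to exclude a singular limit. The shortest complete
proofs we know of are those by geodesic convexity,
see~\cite{AMR}, \cite[\S~5.3]{DPS} and~\cite[\S~7]{BiliottiGhigi}.
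They show that $D$ is convex along geodesics, compute its slope at infinity
on every ray, deduce that the slope is positive by adding up the stability
inequalities over a flag, and finally pass from rays to properness.

Our proof has none of these four steps, and it involves no iteration.
We minimise over a large ball in~$\SL(n+1,\C)$. If the minimisers run off to
infinity as the radius grows, then, after normalisation, they accumulate at
a singular matrix~$a$. A single fixed matrix, which contracts the image
of~$a$ and expands its orthogonal complement, then moves them back into the
ball and lowers the value of the function. This contradiction takes a few
lines and uses stability for just one subspace, the kernel of~$a$.
Uniqueness, too, requires just one subspace.

The idea of looking at the kernel of a limit of normalised matrices is
taken from~\cite{KentTyler,Forster}. Rescaling along a subspace is used
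in~\cite[Remark~9]{Stoll} to show that stability is necessary for
properness, and in~\cite{DTK} as a step of an algorithm. What we have not
found in the literature is the existence proof that results from applying
such a rescaling to minimisers on balls (Lemma~\ref{Lemma:Exist}). The
uniqueness argument (Lemma~\ref{Lemma:Unique}) is essentially the one by the
largest eigenvalue from~\cite{Tyler,KentTyler}. No result from these
papers is assumed. In the last section, which is not needed for the main
theorem, we also recover the properness of~$D$ for stable clusters and its
boundedness from below for semi-stable ones.


\section{Basics}

Let $n \ge 0$, and put $N = n+1$ and $G = \SL(N,\C)$. Elements of~$\C^N$
are column vectors. We write $|v|$ for the standard norm of a vector,
and $\|g\|$ and~$g^*$ for the operator norm and the conjugate transpose of a
matrix. A Hermitian matrix~$Q$ is identified with the form
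$Q(v) = v^* Q v$.

We denote by~$\HH$ the manifold of positive definite Hermitian
$N \times N$ matrices of determinant~$1$; equivalently, these are the
positive definite Hermitian forms up to a positive factor. The right
actions
\[ Q \cdot \gamma = \gamma^* Q \gamma \qquad\text{and}\qquad
   v \cdot \gamma = \gamma^{-1} v
\]
of~$G$ are those of~\cite{Stoll}, written for columns; they leave $Q(v)$
unchanged. Since $Q = I \cdot Q^{1/2}$, the action on~$\HH$ is transitive.
In other words, $\HH = \{g^* g : g \in G\}$.


\section{Point Clusters}

\begin{Definition}
  A {\em point cluster} of degree~$m$ is a formal sum
  $Z = P_1 + \ldots + P_m$ of points of~$\BP^n(\C)$, repetitions being
  allowed. We choose coordinate vectors $v_j \in \C^N \setminus \{0\}$ for
  the~$P_j$ and write $\tilde{Z}$ for the cluster together with this choice.
  For a linear subspace $W \subset \C^N$, we set
  $\deg Z|_W = \#\{j : v_j \in W\}$.

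  The cluster is {\em stable} if
  \begin{equation} \label{Eq:Stable}
    N \deg Z|_W < m \dim W
    \qquad\text{whenever $0 \neq W \neq \C^N$,}
  \end{equation}
  and {\em semi-stable} if the same holds with `$\le$' in place of~`$<$'.
\end{Definition}

Both conditions are preserved by~$G$ and by complex conjugation.
The following lemma is the heart of the proof.

\begin{Lemma} \label{Lemma:Exist}
  If $Z$ is stable, then the function
  \[ F(g) = \prod_{j=1}^m |g v_j| \]
  attains a minimum on~$G$.
\end{Lemma}
\begin{proof}
  The function $F$ is continuous and positive. For $k = 1, 2, \ldots$, let
  $g_k$ minimise it on the nonempty compact set
  $B_k = \{g \in G : \|g\| \le k\}$. The~$B_k$ exhaust~$G$, so any
  accumulation point of~$(g_k)$ minimises $F$ on~$G$.

  Suppose there is none. Then $\|g_k\| \to \infty$, and along a subsequence,
  $g_k/\|g_k\|$ converges to a matrix~$a$ with $\|a\| = 1$ and $\det a = 0$.
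  Put
  \[ W = \ker a \,, \qquad d = \dim W \,, \qquad s = \deg Z|_W \,, \]
  so that $0 < d < N$. Let $h$ be multiplication by~$2^{-d}$ on~$\im a$ and
  by~$2^{N-d}$ on~$(\im a)^\perp$. These spaces have dimensions $N-d$
  and~$d$, so $h \in G$. Since $ha = 2^{-d} a$, we have, along the
  subsequence,
  \[ \frac{\|h g_k\|}{\|g_k\|} \to 2^{-d} \qquad\text{and}\qquad
     \frac{|h g_k v_j|}{|g_k v_j|} \to 2^{-d}
     \quad\text{for $v_j \notin W$.}
  \]
  For the $s$ vectors $v_j \in W$, the second quotient is at most
  $\|h\| = 2^{N-d}$. Hence
  \begin{equation} \label{Eq:Gain}
    \limsup \frac{F(h g_k)}{F(g_k)} \le 2^{-d(m-s) + (N-d)s}
      = 2^{Ns - md} < 1
  \end{equation}
  by~\eqref{Eq:Stable}. So for some large~$k$, we have both $h g_k \in B_k$
  and $F(h g_k) < F(g_k)$. This contradicts the choice of~$g_k$.
\end{proof}

\begin{Remark}
  For $v_j \in W$, the vectors $g_k v_j/\|g_k\|$ may tend to zero at many
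  different rates. An estimate for $F(g_k)$ itself has to keep track of
  these rates, and this is how flags come into play. They do not affect the
  bound for the quotient $F(h g_k)/F(g_k)$.
\end{Remark}


\section{The Covariant}

\begin{Definition}
  For a positive definite Hermitian matrix~$Q$, the {\em distance function}
  of~\cite[Def.~7]{Stoll} is
  \[ D_{\tilde{Z}}(Q)
       = \sum_{j=1}^m \log Q(v_j) - \frac{m}{N} \log \det Q \,.
  \]
  We regard it as a function on~$\HH$ and put
  $\theta(\tilde{Z}) = \inf_{Q \in \HH} \exp D_{\tilde{Z}}(Q)$.
\end{Definition}

Multiplying $Q$ by a positive number does not change $D_{\tilde{Z}}(Q)$.
Replacing each~$v_j$ by~$c_j v_j$ adds the constant
$\log |c_1 \cdots c_m|^2$. For $\gamma \in G$, the definition also gives
\begin{equation} \label{Eq:Inv}
  D_{\tilde{Z} \cdot \gamma}(Q \cdot \gamma) = D_{\tilde{Z}}(Q)
    = D_{\bar{\tilde{Z}}}(\bar{Q}) \,.
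\end{equation}

\begin{Lemma} \label{Lemma:Unique}
  If $Z$ is stable, then $D_{\tilde{Z}}$ has at most one critical point
  on~$\HH$.
\end{Lemma}
\begin{proof}
  Take two critical points. By~\eqref{Eq:Inv} and transitivity, we may
  suppose that one of them is~$I$; call the other one~$Q$. Let $\lambda$ be
  the largest eigenvalue of~$Q$, let $W$ be its eigenspace, $d = \dim W$,
  and let $\pi$ be the orthogonal projection onto~$W$.
  The matrices $I + t\pi$ and $Q + t\lambda\pi$ both have
  determinant~$(1+t)^d$. The derivative of~$D_{\tilde{Z}}$ along either of
  these curves vanishes at $t = 0$ (rescale them to lie in~$\HH$), which
  means that
  \[ \sum_{j=1}^m \frac{|\pi v_j|^2}{|v_j|^2} = \frac{md}{N}
       = \sum_{j=1}^m \frac{\lambda \, |\pi v_j|^2}{Q(v_j)} \,.
  \]
  Now $Q(v_j) \le \lambda |v_j|^2$, with strict inequality when
  $v_j \notin W$. So the two sums can agree only if $\pi v_j = 0$ for all
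  $v_j \notin W$. The left hand sum is then $\deg Z|_W$, whence
  $N \deg Z|_W = md$. By~\eqref{Eq:Stable}, this forces $W = \C^N$.
  Thus $Q = \lambda I$, and $\det Q = 1$ gives $Q = I$.
\end{proof}

\begin{Theorem} \label{Thm:Main}
  Let $Z$ be a stable point cluster in~$\BP^n(\C)$. Then $D_{\tilde{Z}}$ has
  exactly one critical point $z(Z) \in \HH$. This point does not depend on
  the choice of coordinate vectors, and $D_{\tilde{Z}}$ takes its global
  minimum there. In particular, $\theta(\tilde{Z}) > 0$, and the minimum
  is $\log \theta(\tilde{Z})$.
\end{Theorem}
\begin{proof}
  For $g \in G$, we have $D_{\tilde{Z}}(g^* g) = 2 \log F(g)$. So
  $D_{\tilde{Z}}$ attains a minimum on~$\HH$ by Lemma~\ref{Lemma:Exist}.
  A minimum is a critical point, and by Lemma~\ref{Lemma:Unique} there is no
  other. Changing the coordinate vectors alters $D_{\tilde{Z}}$ by a
  constant and therefore does not move this point.
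\end{proof}

\begin{Corollary} \label{Cor:Equi}
  For stable~$Z$ and $\gamma \in G$, we have
  \[ z(Z \cdot \gamma) = z(Z) \cdot \gamma \qquad\text{and}\qquad
     z(\bar{Z}) = \overline{z(Z)} \,.
  \]
  In particular, $z(Z)$ is real when $Z = \bar{Z}$. For arbitrary~$Z$, the
  number $\theta(\tilde{Z})$ is unchanged by~$G$ and by complex conjugation.
\end{Corollary}
\begin{proof}
  By~\eqref{Eq:Inv}, the bijections $Q \mapsto Q \cdot \gamma$ and
  $Q \mapsto \bar{Q}$ of~$\HH$ carry $D_{\tilde{Z}}$ to the distance
  functions of the transformed clusters. They therefore preserve the infimum
  and, in the stable case, the unique point where it is attained.
\end{proof}


\section{Growth of the Distance Function}

The proof in~\cite{Stoll} yields two further properties of~$D_{\tilde{Z}}$,
see parts (3) and~(4) of Lemma~8 there. We did not need them, but they are
easy to obtain at this point.

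\begin{Proposition}
  Let $Z$ be a point cluster.
  \begin{enumerate}
    \item If $Z$ is stable, then there is a constant~$C$ such that
          $D_{\tilde{Z}}(Q) \ge C + \frac{1}{N} \log \|Q\|$ on~$\HH$.
          In particular, all sublevel sets of~$D_{\tilde{Z}}$ are compact.
    \item We have $\theta(\tilde{Z}) > 0$ if and only if $Z$ is semi-stable.
  \end{enumerate}
\end{Proposition}
\begin{proof}
  (1) Apply the proof of Lemma~\ref{Lemma:Exist} to the continuous positive
  function $F(g) \|g\|^{-1/N}$. The only change is that the bound
  in~\eqref{Eq:Gain} becomes $2^{Ns - md + d/N}$. This is still less
  than~$1$, because $Ns - md$ is a negative integer and $d < N$. So the
  function has a minimum $c > 0$ on~$G$. Since $\|g^* g\| = \|g\|^2$, the
  inequality holds with $C = 2 \log c$. The sublevel sets are then bounded,
  and they are closed since $\HH$ is closed in the space of all matrices.

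  (2) For a subspace $0 \neq W \neq \C^N$, we again write $d = \dim W$ and
  $s = \deg Z|_W$. If $Ns > md$ for some~$W$, let $g_t \in G$ be
  multiplication by~$t^{d-N}$ on~$W$ and by~$t^d$ on~$W^\perp$. For
  $t \ge 1$, we have $F(g_t) \le t^{md - Ns} F(I)$, which tends to zero
  as $t \to \infty$. So $\theta(\tilde{Z}) = 0$.

  For semi-stable~$Z$, we use the standard induction on~$N$. If $Z$ is
  stable, which is always so for $N = 1$, then Theorem~\ref{Thm:Main}
  applies. Otherwise, $Ns = md$ for some~$W$, and by~\eqref{Eq:Inv} we may
  take $W = \C^d \times \{0\}$. Let $\tilde{Z}'$ consist of the $s$ vectors
  $v_j \in W$, and let $\tilde{Z}''$ consist of the images of the other
  $m-s$ vectors in $\C^N/W = \C^{N-d}$. We have
  \[ \frac{s}{d} = \frac{m-s}{N-d} = \frac{m}{N} \,, \]
  so the inequalities for the subspaces contained in~$W$, respectively
  containing~$W$, show that $Z'$ and~$Z''$ are semi-stable. Write $Q \in \HH$
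  as $g^* g$ with $g$ upper triangular, and let $g'$ and~$g''$ be the
  diagonal blocks of~$g$ of sizes $d$ and~$N-d$. Then
  $\det g = \det g' \det g''$. Moreover, $|g v_j| = |g' v_j|$ for
  $v_j \in W$, and $|g v_j| \ge |g''(v_j \bmod W)|$ for $v_j \notin W$.
  Therefore
  \[ D_{\tilde{Z}}(Q) \ge D_{\tilde{Z}'}\bigl((g')^* g'\bigr)
                          + D_{\tilde{Z}''}\bigl((g'')^* g''\bigr)
       \ge \log \theta(\tilde{Z}') + \log \theta(\tilde{Z}'') \,,
  \]
  and the right hand side is finite by induction.
\end{proof}


\end{document}
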